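\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\gT}{g_{\mathrm{Tay}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal four genus bounds]{Optimal four genus bounds from Levine-Tristram signatures and Seifert forms}
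\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best lower bound for the 4-genus of a link that depends on its number of components, its nullity and its averaged Levine-Tristram signature function.

We also show that the best bound depending on the Seifert form is given by the rank of a Witt class over $\Q(t)$, and we prove a local-global principle for this rank. It follows that Taylor's invariant is computable, and that it exceeds the best signature bound by at most two.

Finally we give a multivariable inequality that improves the 4-genus bound of Conway, Nagel and Toffoli by an unbounded factor.
\end{abstract}
\maketitle

\section{Introduction}

We work with oriented manifolds in the locally flat category. The \emph{4-genus} $g_4(L)$ of an $m$-component link $L\subset S^3$ is the least total genus of $m$ disjoint connected surfaces in $D^4$, one bounded by each component. It is finite exactly when the pairwise linking numbers vanish, and we assume this of every link.

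Powell \cite{Pow} proved that
\begin{equation}\label{eq:powell}
|\sigma_L(z)|+m-1-\beta(L)\le 2g_4(L)
\end{equation}
for all $z\in S^1$, where $\sigma_L$ is the averaged Levine-Tristram signature and $\beta(L)$ is the nullity. Theorem~\ref{thm:sig} gives the strongest inequality between these invariants. Theorems~\ref{thm:seifert} and~\ref{thm:hasse} do the same for the whole Seifert form, and Theorem~\ref{thm:multi} treats multivariable signatures.

\subsection{Levine-Tristram signatures and four genus}

Let $V$ be the Seifert matrix of a connected Seifert surface for $L$. The matrix
\[B(t)=(1-t)V+(1-t^{-1})V^T\]
is hermitian over $\Q(t)$, where $\ol t=t^{-1}$. Its nullity is the rank $\beta(L)$ of the Alexander module. For $z\in S^1$ let $\sigma^\pm(z)$ be the limit of the signature of $B(ze^{\pm i\theta})$ as $\theta\downarrow0$, and put
\[\sigma_L(z)=\tfrac12\big(\sigma^+(z)+\sigma^-(z)\big),\qquad j_L(z)=\tfrac12\big(\sigma^+(z)-\sigma^-(z)\big).\]
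Note that $\sigma_L$ determines $j_L$. Call two points \emph{conjugate} if the same rational polynomials vanish at both. The next definition is due to Livingston \cite{Liv}.

\begin{definition}
Let $r(L)$ be the maximum of $|\sigma_L(z)|+|j_L(z')|$ over all pairs of conjugate points $z,z'\in S^1$.
\end{definition}

\begin{theorem}\label{thm:sig}
Every $m$-component link $L$ satisfies
\[r(L)+m-1-\beta(L)\le 2g_4(L).\]
Moreover there is an $m$-component link $L'$ with $\sigma_{L'}=\sigma_L$ and $\beta(L')=\beta(L)$ for which equality holds, and is realised by smooth surfaces.
\end{theorem}

We compare this with earlier work. Inequality \eqref{eq:powell} descends from those of Murasugi and Tristram, whose history is recounted in \cite{Pow}. For knots, the inequality in Theorem~\ref{thm:sig} is Livingston's \cite{Liv}. For links it follows on combining his algebra with a bound of Florens and Orevkov \cite{FO}. The new assertion, for knots as well as links, is that the bound is attained for every signature function. Livingston realised each signature function by a hermitian form over $\Q(t)$ of the least possible rank, but his form need not come from a knot or link.

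\subsection{Seifert forms and four genus}

The nonsingular part of $B(t)$ represents a class $w_L$ in the Witt group of hermitian forms over $\Q(t)$. For any Witt class $w$, let $\rho(w)$ be the least rank of a representative.

\begin{definition}
The \emph{Taylor invariant} $\gT(L)$ is the minimum of $g_4(L')$ over all links $L'$ having a connected Seifert surface with Seifert matrix $V$.
\end{definition}

By definition this is the best lower bound for $g_4(L)$ that depends only on $V$.

\begin{theorem}\label{thm:seifert}
We have $2\gT(L)=\rho(w_L)+m-1-\beta(L)$. The minimum is realised by smooth surfaces.
\end{theorem}

There are two kinds of local lower bound for $\rho(w)$. For each place $v$ of $\Q$ there is the class $w_v$ over $\Q_v(t)$. For each irreducible symmetric Laurent polynomial $P$ there are two residue forms over the number field $\Q[t^{\pm1}]/(P)$, recalled in Section~\ref{sec:witt}. Let $\rho_P(w)$ be the sum of the ranks of their anisotropic parts.

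\begin{theorem}\label{thm:hasse}
Every hermitian Witt class $w$ over $\Q(t)$ satisfies
\[\rho(w)=\max\Big\{\max_v\rho(w_v),\ \max_P\rho_P(w)\Big\}.\]
\end{theorem}

\begin{corollary}\label{cor:main}
There is an algorithm that computes $\gT(L)$ from $V$. Furthermore
\[r(L)\le\rho(w_L)\le\max\{r(L)+2,\,4\}.\]
Thus $\gT(L)$ exceeds the lower bound for $g_4(L)$ in Theorem~\ref{thm:sig} by at most two, and by at most one unless $\sigma_L$ vanishes identically.
\end{corollary}

Let $\ind(V)$ be the largest dimension of a rational subspace on which $V$ vanishes. Taylor \cite{Tay} expressed $\gT$ of a knot in terms of $\ind(V)$, and Florens and Orevkov \cite{FO} extended his lower bound to links. The inequality $\ge$ in Theorem~\ref{thm:seifert} follows from their work. The reverse inequality requires us to pass from isotropic subspaces over $\Q(t)$ to isotropic subspaces over $\Q$. Livingston \cite{Liv} proved that $r(L)\le\rho(w_L)$ and that $\rho(4w_L)=4r(L)$.

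Lewark and McCoy \cite[Section~2]{LM} remarked that no algorithm for Taylor's invariant was known, and that it seemed unlikely to be much stronger than the signatures. Corollary~\ref{cor:main} settles both points. For an $n\times n$ matrix $V$, algorithms were previously available to decide whether $n-2\ind(V)$ is zero, by work of Levine and Livingston, and whether it is one when $V+V^T$ is nonsingular; see \cite{FO}.

\subsection{Multivariable signatures and four genus}

Colour the components of $L$ with $\mu$ colours. Let $\sigma^\mu_L$ and $\eta^\mu_L$ be the Cimasoni-Florens signature and nullity \cite{CF}, and let $\beta_\mu(L)$ be the rank of the $\mu$-variable Alexander module. For $\omega\in(S^1)^\mu$ and $I\subseteq\{1,\dots,\mu\}$ define
\[j_I(\omega)=2^{-\mu}\sum_{\eps\in\{\pm1\}^\mu}\Big(\prod_{l\in I}\eps_l\Big)\lim_{\theta_1\downarrow0}\cdots\lim_{\theta_\mu\downarrow0}\sigma^\mu_L\big(\omega_1e^{i\eps_1\theta_1},\dots,\omega_\mu e^{i\eps_\mu\theta_\mu}\big).\]
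The limits exist because $\sigma_L^\mu$ is semialgebraic and integer valued. When $\mu=1$ we recover $\sigma_L$ and $j_L$.

\begin{theorem}\label{thm:multi}
For each $I\subseteq\{1,\dots,\mu\}$ choose a point $\omega^I\in(S^1)^\mu$, in such a way that these $2^\mu$ points are conjugate. Then
\[\sum_I|j_I(\omega^I)|+m-1-\beta_\mu(L)\le2g_4(L).\]
\end{theorem}

Conway, Nagel and Toffoli \cite[Corollary~1.4]{CNT}, extending \cite{CF} and \eqref{eq:powell}, proved
\begin{equation}\label{eq:cnt}
|\sigma^\mu_L(\omega)|+|\eta^\mu_L(\omega)-m+1|\le2g_4(L)
\end{equation}
whenever $\omega\in(S^1\setminus\{1\})^\mu$ is not a root of an integer Laurent polynomial with augmentation $\pm1$. They also treat more general surfaces, which we do not consider. The term $I=\emptyset$ of Theorem~\ref{thm:multi} already implies \eqref{eq:cnt}. Indeed $\eta^\mu_L(\omega)\le m-1$ at such a point, and semicontinuity of eigenvalues gives $|\sigma^\mu_L(\omega)|-\eta^\mu_L(\omega)\le|j_\emptyset(\omega')|-\beta_\mu(L)$ for generic $\omega'$ near $\omega$. We make no claim of optimality when $\mu\ge2$.

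\subsection{Organisation of the paper}

Section~\ref{sec:ex} compares the bounds on examples, and Section~\ref{sec:witt} collects facts about Witt groups. Theorem~\ref{thm:seifert} is proved in Section~\ref{sec:seifert} and Theorem~\ref{thm:sig} in Section~\ref{sec:sig}. Section~\ref{sec:hasse} contains the proofs of Theorem~\ref{thm:hasse} and Corollary~\ref{cor:main}, and Section~\ref{sec:multi} that of Theorem~\ref{thm:multi}.

\section{Comparing the bounds on examples}\label{sec:ex}

Put $x=2-t-t^{-1}$, which runs from $0$ to $4$ along the upper half of the circle. Write $\la f_1,\dots,f_N\ra$ for a diagonal form. The links below are supplied by Lemmas~\ref{lem:blocks} and~\ref{lem:boundary}.

\begin{example}
Let $\delta=1-3x+x^2$, with roots $\alpha_1\in(\frac13,1)$ and $\alpha_2\in(1,4)$. There is a 2-component link with $\beta(L)=0$ and
\[w_L=\la1\ra+n\la\delta,\,(x-1)\delta,\,1-x,\,3x-1\ra.\]
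The last form has signature $0$ on $(0,\frac13)$, $2$ on $(\frac13,1)$, and $2\sign\delta$ on $(1,4)$. So \eqref{eq:powell} gives only $g_4(L)\ge n+1$. Since $\sigma_L(\alpha_1)=2n+1$ and $|j_L(\alpha_2)|=2n$, Theorem~\ref{thm:sig} gives $g_4(L)\ge2n+1$. By Theorem~\ref{thm:seifert} we may choose $L$ with $g_4(L)=2n+1$.
\end{example}

\begin{example}
Both terms of the maximum in Corollary~\ref{cor:main} are needed. A knot with Witt class $2\la1+5x,-1\ra$ has $r=0$. At $t=-1$ the form is $\la21,21,-1,-1\ra$, which is anisotropic over $\Q_3$, so $\rho=4$.

A knot with class $\la1-x,\,x^2-1\ra+n\la1,\,2x-1\ra$ has $r=2n$. At $x=1$ its residue forms over $\Q(\sqrt{-3})$ are $2n\la1\ra$ and a multiple of $\la1,-2\ra$. Both are anisotropic, so $\rho=2n+2$.
\end{example}

\begin{example}
Let $\mu=m=2n$ and $x_l=2-t_l-t_l^{-1}$. Define signs $a_I$ by
\[\sum_Ia_I\prod_{l\in I}y_l=\prod_{l=1}^n(1+y_{2l-1}+y_{2l}-y_{2l-1}y_{2l}).\]
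This polynomial takes the values $\pm2^n$ on $\{\pm1\}^m$. Apply Lemma~\ref{lem:boundary} to the polynomials $a_I\prod_{l\in I}(1-2x_l)$. We obtain a boundary link $L$, so $\beta_\mu(L)=m-1$, whose generic signatures are $0$ and $-2^{n+1}$. Hence \eqref{eq:cnt} gives at best $g_4(L)\ge2^n$. The Seifert form does no better, because $w_L=2^n\la(1-2x)^n,-1\ra$.

At a point where every $x_l=\frac12$, however, $|j_I|=1$ for $I\neq\emptyset$ and $|j_\emptyset|=2^n-1$. Theorem~\ref{thm:multi} therefore gives $g_4(L)\ge2^{2n-1}$.
\end{example}

\section{Witt groups and residues}\label{sec:witt}

Put $s=(t+1)/(t-1)$ and $u=s^2=1-4/x$. Then $\Q(t)=\Q(s)$ and $\ol s=-s$, and the open upper half of the circle is parametrised by $u<0$. With $Q=V+V^T$ and $A=V-V^T$ we have
\begin{equation}\label{eq:pencil}
B=\tfrac x2(Q+sA).
\end{equation}
A \emph{norm} is a nonzero element of the form $f\ol f$. For example $x$ and $-u$ are norms.

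Let $k$ be a field of characteristic zero, and let $W_k$ be the Witt group of hermitian forms over $k(s)$. We use \cite{Sch} as a reference for standard facts. A class $w$ has a representative of rank $N$ if and only if $N\ge\rho(w)$ and $N\equiv\rho(w)\bmod2$, and this representative is unique up to isometry. The \emph{discriminant} $(-1)^{N(N-1)/2}f_1\cdots f_N$ of $\la f_1,\dots,f_N\ra$, taken modulo norms, depends only on the Witt class. A hermitian form over a quadratic extension is isotropic, or hyperbolic, if and only if its quadratic trace form is. Over $k(s)$ the trace form is $\la1,-u\ra\otimes\la f_1,\dots,f_N\ra$.

Let $P\neq u$ be monic and irreducible in $k[u]$. Put $k_P=k[u]/(P)$ and $E_P=k[s]/(P(s^2))$, and write $f(P)$ for the class of $f$ in $k_P$. Call $P$ \emph{inert} if $E_P$ is a field. The inert $P$ correspond to the irreducible symmetric Laurent polynomials in $t$. If $P$ is not inert, then $\pm P$ is a norm. So each element of $k(u)^\times$ is a norm times a \emph{reduced} polynomial, meaning a constant times a product of distinct inert polynomials.

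Let $P$ be inert and write $w=\la f_1,\dots,f_a,Pf_{a+1},\dots,Pf_N\ra$ with all $f_i$ prime to $P$. The \emph{residues} of $w$ are the hermitian Witt classes over $E_P$
\[\partial^0_Pw=\la f_1(P),\dots,f_a(P)\ra,\qquad\partial^1_Pw=\la f_{a+1}(P),\dots,f_N(P)\ra.\]
Put $\rho_P(w)=\rho(\partial_P^0w)+\rho(\partial_P^1w)$. This is at most $\rho(w)$ and has the same parity.

There are also homomorphisms $\partial_0,\partial_\infty$ from $W_k$ to the Witt group of quadratic forms over $k$. For a polynomial $f$ prime to $u$ they send $\la f\ra$ to $\la f(0)\ra$ and $\la f(\infty)\ra$, where $f(\infty)$ denotes the value at infinity of $f/(-u)^{\deg f}$. All these maps are well defined, since they can be read from the usual residues of the trace form.

\begin{lemma}\label{lem:milnor}
If $\partial_0w=0$ and $\partial^1_Pw=0$ for all inert $P$, then $w=0$.
\end{lemma}

\begin{proof}
The second residue of the trace form of $w$ vanishes at every $P\neq u$, and at $u$ it equals $-\partial_0w=0$. By Milnor's exact sequence for $k(u)$, the trace form is Witt equivalent to a constant form. That constant form is the first residue at $u$, which is $\partial_0w=0$.
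\end{proof}

Now let $k=\Q$. A hermitian form over $E_P$ has a signature at each negative real root of $P$. The Hasse-Minkowski theorem, applied to trace forms, gives the following.
\begin{itemize}
\item[(H1)] A form of rank at least three that is indefinite at all these roots is isotropic.
\item[(H2)] A form of rank at least two represents $c\in k_P^\times$ if, at each root where it is definite, $c$ has the same sign as the form.
\item[(H3)] A Witt class is zero if it is zero at every place of $k_P$. A class of even rank is zero at almost all places.
\end{itemize}

Define $\sigma_w$, $j_w$ and $r(w)$ as for links. At a negative root of $P$, the definitions give
\begin{equation}\label{eq:res}
\sigma_w=\sign\partial^0_Pw,\qquad j_w=\pm\sign\partial^1_Pw.
\end{equation}
At $t=\pm1$ and at transcendental points $j_w=0$. As in \cite{Liv}, it follows that $r(w)\le\rho(w)$ and $r(w)\equiv\rho(w)\bmod2$.

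\begin{lemma}\label{lem:local}
Let $w\in W_\Q$ have discriminant $d$. Put $w^\circ=\la d\ra$ if $w$ has odd rank, and $w^\circ=\la1,-d\ra$ otherwise.
\begin{enumerate}
\item If $w_v=0$ for all places $v$, then $w=0$.
\item We have $w_p=w^\circ_p$ for all primes $p$ outside a finite set, which can be computed from a diagonalisation of $w$.
\item At the real place, $\rho(w_\infty)=\max|\sigma_w|$.
\item For every prime $p$, $\rho(w_p)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residues of $w_v$ are the localisations of those of $w$, up to scalars. So (1) follows from Lemma~\ref{lem:milnor} and Hasse-Minkowski.

The class $w-w^\circ$ has even rank and trivial discriminant. Hence so does $\partial_0(w-w^\circ)$, and the finitely many nonzero classes $\partial^1_P(w-w^\circ)$ have even rank. All of these vanish above each odd prime at which their entries are units and the fields $E_P$ are unramified. This proves (2).

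For (3), let $N=\max|\sigma_w|$. Away from its jumps, $\sigma_w$ is a sum of the signs of $N$ real polynomials in $u$. By Lemma~\ref{lem:milnor}, a class over $\mathbb R(s)$ is determined by its signature function, so these polynomials represent $w_\infty$. The inequality $\rho(w_\infty)\ge N$ is clear.

Finally, Leep \cite{LeepU} proved for every $p$ that quadratic forms of dimension greater than eight over $\Q_p(u)$ are isotropic. This gives (4).
\end{proof}

\section{Isotropic subspaces and the proof of Theorem~\ref{thm:seifert}}\label{sec:seifert}

The next result is a hermitian analogue of the Amer-Brumer theorem on pairs of quadratic forms. The use of reflections in the proof comes from that theorem; see \cite{LeepAB}.

\begin{proposition}\label{prop:amer}
Let $V$ be a bilinear form on an $n$-dimensional vector space $H$ over a field $k$ of characteristic zero, and let $\ind(V)$ be the largest dimension of a subspace of $H$ on which $V$ vanishes. Let $B$ have nullity $\beta$, and let its nonsingular part have class $w\in W_k$. Then
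\[2\ind(V)=n+\beta-\rho(w).\]
\end{proposition}

\begin{proof}
Extend $Q$ and $A$ bilinearly to $H(s)=H\otimes k(s)$. By \eqref{eq:pencil} we may replace $B$ by $\lambda(y,z)=Q(y,\ol z)+sA(y,\ol z)$. A maximal totally isotropic subspace for $\lambda$ has dimension $a=\frac12(n+\beta-\rho(w))$, and clearly $\ind(V)\le a$. We must find an $a$-dimensional subspace of $H$ on which $Q$ and $A$ vanish.

Choose $z_1,\dots,z_a\in H[s]$, linearly independent over $k(s)$, with all $\lambda(z_i,z_j)=0$ and with the sum of the degrees $n_i=\deg z_i$ as small as possible. Write
\[y_i=s^{-n_i}z_i=e_i+e_i's^{-1}+O(s^{-2}).\]
The leading coefficients $e_i$ of any such minimal family are linearly independent. For suppose that $\sum c_ie_i=0$, and take $j$ with $n_j$ maximal subject to $c_j\neq0$. Replacing $z_j$ by $s^{n_j}\sum c_iy_i$ would lower its degree.

Let $U$ be the span of the $e_i$. The coefficient of $s$ in $\lambda(y_i,y_j)$ is $A(e_i,e_j)$, so $A$ vanishes on $U$. Suppose that $Q$ does not. Choose $e=\sum c_ie_i$ with $Q(e,e)\neq0$, and put $y=\sum c_iy_i=e+e's^{-1}+O(s^{-2})$. The constant term of $\lambda(y,y)=0$ gives
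\begin{equation}\label{eq:const}
Q(e,e)+2A(e',e)=0.
\end{equation}
As $\lambda(e,e)=Q(e,e)$ lies in $k^\times$, the reflection
\[\tau(z)=z-\frac{2\lambda(z,e)}{Q(e,e)}\,e\]
is an isometry of $\lambda$ that preserves $H[s]$. Since $A(e_i,e)=0$, we have $\lambda(y_i,e)=O(1)$, and so $\deg\tau(z_i)\le n_i$. Hence the $\tau(z_i)$ form another minimal family with the same degrees. On the other hand \eqref{eq:const} gives
\[\lambda(y,e)=Q(e,e)+A(e',e)+O(s^{-1})=\tfrac12Q(e,e)+O(s^{-1}).\]
Thus $\sum c_i\tau(y_i)=\tau(y)=O(s^{-1})$. This is a linear relation between the leading coefficients of the $\tau(z_i)$, which is a contradiction.
\end{proof}

Call a square integer matrix $V$ of \emph{type $m$} if the radical $R$ of $A$ has rank $m-1$, the form induced by $A$ modulo $R$ is unimodular, and $V$ vanishes on $R\times R$. Its size is then $n=2h+m-1$ for some $h$. The Seifert matrix of a connected genus $h$ surface for an $m$-component link is of this kind. Here $R$ is spanned by the boundary curves, and the last condition says that the linking numbers vanish. The rest of the argument follows Taylor \cite{Tay}.

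\begin{proposition}\label{prop:taylor}
Let $V$ be of type $m$ and size $n$. Every link $L$ with Seifert matrix $V$ satisfies $2g_4(L)\ge n+m-1-2\ind(V)$. For some such link, equality is realised by smooth surfaces.
\end{proposition}

\begin{proof}
The inequality is contained in \cite{FO}, and we recall the reason. Let $F$ be the Seifert surface, and let $L$ bound disjoint surfaces $\Sigma\subset D^4$ of total genus $g$. The closed connected surface $F\cup\Sigma$ has genus $h+g$. By topological transversality it bounds a two-sided 3-manifold $X$ in $D^4$; see \cite[Section~2]{LM}. The image of $H_1(\partial X;\Q)$ in $H_1(X;\Q)$ has dimension $h+g$. So the kernel of $H_1(F;\Q)\to H_1(X;\Q)$ has dimension at least $n-h-g$. Pushing 2-chains off $X$ shows that $V$ vanishes on this kernel. Hence $\ind(V)\ge n-h-g$, as required.

For the converse, let $V$ vanish on a rational subspace $U$ of dimension $\ind(V)$. We may assume that $U\supseteq R$. Indeed $V(y,z)=V(z,y)$ for $z\in R$, so $V$ vanishes on $R+U'$, where $U'=\{y\in U: V(y,R)=0\}$. The subspace $U'$ contains $R\cap U$ and has codimension at most $\dim R-\dim(R\cap U)$ in $U$. Hence $\dim(R+U')\ge\dim U$.

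Put $l=\ind(V)-(m-1)$. The integer points of $U$, taken modulo $R$, form a primitive isotropic subgroup of a unimodular symplectic lattice. So $\Z^n$ has a basis $a_1,b_1,\dots,a_h,b_h,r_1,\dots,r_{m-1}$ in which the $a_i,b_i$ are symplectic, the $r_i$ span $R$, and $a_1,\dots,a_l,r_1,\dots,r_{m-1}$ span $U$.

Take the standard disc with bands in $S^3$ having this intersection form. The curves $a_1,\dots,a_l,r_1,\dots,r_{m-1}$ form an unlink with zero surface framing. The Seifert matrix differs from $V$ by a symmetric matrix that vanishes on $U\times U$. We can therefore correct it to $V$ by twisting the remaining bands and linking them with other bands, without moving the unlink.

Push the resulting surface into $D^4$ and compress it along disjoint discs bounded by the unlink. This yields $m-1$ discs and one surface of genus $h-l$, disjointly and smoothly embedded, each with one boundary component. Finally $2(h-l)=n+m-1-2\ind(V)$.
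\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seifert}]
Combine Propositions~\ref{prop:amer} and~\ref{prop:taylor}.
\end{proof}

\section{Construction of links and the proof of Theorem~\ref{thm:sig}}\label{sec:sig}

The inequality in Theorem~\ref{thm:sig} follows from Theorem~\ref{thm:seifert}, since $r(L)\le\rho(w_L)$. To attain it we need a supply of Seifert matrices. Under block sum, the Witt class, the nullity and $m-1$ are all additive.

\begin{lemma}\label{lem:blocks}
Let $f\in\Z[x]$ be nonzero. There are matrices as follows.
\begin{enumerate}
\item Of type $1$, nullity $0$ and Witt class $\la f\ra-\la f(0)\ra$, provided that $f(0)=\pm1$.
\item Of type $2$, nullity $0$ and Witt class $\la f\ra$.
\item Of type $3$, nullity $0$ and Witt class $0$.
\item Of type $2$, nullity $1$ and Witt class $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=G_0+xG_1$, where $G_0,G_1$ are symmetric integer matrices and $G_0$ is unimodular. Put
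\[V_G=\begin{pmatrix}-G_0^{-1}&I\\0&G_1\end{pmatrix},\qquad\text{so that}\qquad B=\begin{pmatrix}-xG_0^{-1}&(1-t)I\\(1-t^{-1})I&xG_1\end{pmatrix}.\]
Then $V_G$ has type $1$. The Schur complement of the top left block of $B$ is $G$, so $B$ is congruent to $-G_0\oplus G$.

Write $f=\sum_{i=0}^n\ell_ix^{2i}$ with $\deg\ell_i\le1$. Let $G_f$ be the symmetric tridiagonal matrix with diagonal $(\ell_0,0,\ell_1,0,\dots,0,\ell_n)$ and off-diagonal $(x,1,\dots,x,1)$. Its last $2\times2$ block is hyperbolic, and splitting it off replaces $\ell_{n-1}$ by $\ell_{n-1}+x^2\ell_n$. By induction $G_f$ is nonsingular and has class $\la f\ra$. Also $G_f(0)$ is the sum of $(f(0))$ and blocks $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. Taking $G=G_f$ proves (1).

For (2), let $G$ be tridiagonal with diagonal $(0,\ell_0,0,\dots,0,\ell_n)$ and off-diagonal $(1,x,1,\dots,x,1)$. Now $G_0$ is a sum of blocks $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, so it is unimodular and Witt trivial. Let $e$ be the first basis vector of the second block of $V_G$, and take $\left(\begin{smallmatrix}V_G&e\\e^T&0\end{smallmatrix}\right)$, which has type $2$. Its hermitian form is congruent to $-G_0\oplus\left(\begin{smallmatrix}G&xe\\xe^T&0\end{smallmatrix}\right)$. Splitting a hyperbolic plane off the second summand deletes the first row and column of $G$, and leaves $G_f$.

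For (3), take $\left(\begin{smallmatrix}J&I\\I&0\end{smallmatrix}\right)$ with $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For (4), take the $1\times1$ zero matrix.
\end{proof}

Fix a link $L$ and put $\kappa=m-1-\beta(L)$. We regard $\sigma_L$ and $j_L$ as functions of $x\in[0,4]$.

\begin{lemma}\label{lem:kappa}
We have $|\sigma_L(0)|\le\kappa$. If $\delta\in\Z[x]$ is primitive and irreducible with $\delta(0)\neq\pm1$, then $|j_L(\alpha)|\le\kappa$ at each root $\alpha\in(0,4)$ of $\delta$.
\end{lemma}

\begin{proof}
The generic rank of $B$ is $2h+\kappa$. If a hermitian matrix has rank at least $2h$, then all nearby hermitian matrices of rank at most $2h+\kappa$ have signature within $\kappa$ of its own. As $\theta\downarrow0$, the matrix $B(e^{i\theta})/\theta$ tends to $-iA$, which has rank $2h$ and signature $0$. This proves the first claim.

For the second it suffices to show that $B(z)$ has rank at least $2h$, where $x(z)=\alpha$. In a suitable basis, $V-t^{-1}V^T=B/(1-t)$ has a $2h\times2h$ minor $D(t)$ with $D(1)=1$. The Laurent polynomial $\delta(2-t-t^{-1})$ is primitive, and it is irreducible because $z$ is not real. If $D(z)=0$, then it would divide $D$ in $\Z[t^{\pm1}]$, forcing $\delta(0)=\pm1$.
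\end{proof}

Put $N=r(L)$ and $N_0=\min\{N,\kappa\}$. The numbers $N$, $\kappa$ and $\sigma_L(0)$ all have the parity of the rank of $w_L$. The next lemma is an integral version of Livingston's realisation argument \cite[Section~5]{Liv}.

\begin{lemma}\label{lem:shuffle}
There are nonzero $f_1,\dots,f_N\in\Z[x]$ with $\sum_i\sign f_i=\sigma_L$ at all but finitely many points of $(0,4)$, such that $f_i(0)=\pm1$ for $i>N_0$ and $\sum_{i>N_0}f_i(0)=0$.
\end{lemma}

\begin{proof}
Since $|\sigma_L(0)|\le N_0$, there are signs $\eps_1,\dots,\eps_N$ with $\sum_{i\le N_0}\eps_i=\sigma_L(0)$ and $\sum_{i>N_0}\eps_i=0$. Consider the finitely many primitive irreducible $\delta\in\Z[x]$ with $\delta(0)>0$ that vanish at a jump of $\sigma_L$. Let $n_\delta$ be the maximum of $|j_L|$ over the roots of $\delta$ in $(0,4)$. Begin with
\[f_i=\eps_i\prod_{\delta\,:\,n_\delta\ge i}\delta.\]
By Lemma~\ref{lem:kappa}, $n_\delta\le N_0$ unless $\delta(0)=1$. So $f_i(0)=\eps_i$ for $i>N_0$.

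List all the roots of these $\delta$ in $(0,4)$ as $\alpha_1<\alpha_2<\cdots$, and put $\alpha_0=0$. Suppose inductively that $\sum\sign f_i=\sigma_L$ almost everywhere to the left of $\alpha_l$, and that no $f_i$ vanishes on $(\alpha_{l-1},\alpha_l)$ or has any root beyond $\alpha_{l-1}$ other than the listed ones. This holds for $l=1$. Let $\delta(\alpha_l)=0$. By the definition of $r(L)$ and by \eqref{eq:res},
\[|j_L(\alpha_l)|\le n_\delta,\qquad|\sigma_L(\alpha_l)|\le N-n_\delta,\]
and in each inequality the two sides have the same parity. Choose a vector of $N$ signs whose first $n_\delta$ entries sum to $-j_L(\alpha_l)$ and whose other entries sum to $\sigma_L(\alpha_l)$. Its total is the value of $\sigma_L$ on $(\alpha_{l-1},\alpha_l)$.

For positive integers $a,b$, the polynomial $1+bx-ax^2$ has exactly one positive root. These roots are dense in $(0,\infty)$, as one sees by letting $a,b\to\infty$ with $b/a$ fixed; compare \cite{CL}. Choose such a polynomial whose root lies in $(\alpha_{l-1},\alpha_l)$. Multiply by it each $f_i$ whose sign on this interval differs from the chosen one. This changes neither the $f_i(0)$ nor, almost everywhere to the left of $\alpha_l$, the sum of the signs. At $\alpha_l$ exactly the first $n_\delta$ signs reverse, so the sum becomes $\sigma_L(\alpha_l)+j_L(\alpha_l)$. This completes the inductive step.
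\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
Form the block sum of the following matrices from Lemma~\ref{lem:blocks}: matrix (2) for each $f_i$ with $i\le N_0$; matrix (1) for each $f_i$ with $i>N_0$; $\frac12(\kappa-N_0)$ copies of matrix (3); and $\beta(L)$ copies of matrix (4). The sum has type $m$, nullity $\beta(L)$ and Witt class $\la f_1,\dots,f_N\ra$. So its averaged signature function is $\sigma_L$. By Propositions~\ref{prop:amer} and~\ref{prop:taylor}, it is the Seifert matrix of a link $L'$ that bounds smooth surfaces of total genus at most $\frac12(N+\kappa)$. The inequality already proved shows that $2g_4(L')=N+\kappa$.
\end{proof}

\section{Proof of the local-global principle}\label{sec:hasse}

Each local rank in Theorem~\ref{thm:hasse} is at most $\rho(w)$ and has the same parity. So it suffices to prove the following by induction on $N$.
\begin{quote}
If $w\in W_\Q$ has rank congruent to $N$ modulo $2$, and all $\rho(w_v)$ and $\rho_P(w)$ are at most $N$, then $\rho(w)\le N$.
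\end{quote}
For $N=0$ this is Lemma~\ref{lem:local}(1). For $N=1$, apply that lemma to $w-\la d\ra$, where $d$ is the discriminant. Assume from now on that $N\ge2$.

\subsection{Local choices}

Scaling $w$ by an inert $P$ interchanges its residues at $P$, and preserves $\rho(w)$ and all the local ranks. So we may assume that $\rho(\partial^1_Pw)\le\rho(\partial^0_Pw)$ for all inert $P$. Let $\phi_P$ be the representative of $\partial_P^0w$ of rank $N-\rho(\partial^1_Pw)$. This rank is at least $N/2$. Let $\phi_v$ be the representative of $w_v$ of rank $N$.

Let $T$ be the finite set of inert $P$ with $\partial^1_Pw\neq0$, and put $\Theta=u\prod_{P\in T}P$. For each $P\in T$, fix a value $c_P\in k_P^\times$ of $\phi_P$.

\begin{lemma}\label{lem:open}
Fix a place $v$. For all large $n$ there is a nonempty open set $\Omega_v$ of polynomials $f\in\Q_v[u]$ of degree $n$ such that
\begin{enumerate}
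\item $f$ is separable and prime to $\Theta$;
\item $f(P)/c_P$ is a norm from $E_P\otimes\Q_v$ for each $P\in T$;
\item $f$ is a value of $\phi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'\in\Q_v[u]$ be an inert factor of some $P\in T$. By Springer's theorem, a Witt class over the completion of $\Q_v(s)$ at $P'$ is determined by its two residues. So over this completion $\phi_v$ contains a lift of $\phi_P$, and takes a unit value with residue $c_P$. By weak approximation at the finitely many $P'$, the form $\phi_v$ has a nonzero value in $\Q_v(u)$ that is a unit with residue $c_P$ at all of them.

Multiply this value by a norm to obtain a reduced polynomial. The norm is a unit at each $P'$, and hence is the norm of a unit there. So the polynomial satisfies (1), (2) and (3); at factors of $P$ that are not inert, (2) is automatic. Multiplying by distinct norms $a^2-u$, with $a\in\Q$ generic, gives such a polynomial $f$ of any large degree.

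Conditions (1) and (2) are open. For (3), write $\phi_v=\la f,f_2,\dots,f_N\ra$ with the $f_i$ reduced. Let $f'$ be close to $f$ and of the same degree. Near each root $\theta$ of $f$, which is simple, there is a root $\theta'$ of $f'$ with $\Q_v(\theta')=\Q_v(\theta)$. So each monic irreducible factor $\pi$ of $f$ corresponds to a nearby factor $\pi'$ of $f'$. Obtain $f_i'$ from $f_i$ by substituting $\pi'$ for each such $\pi$ that divides it, and put $\phi'=\la f',f_2',\dots,f_N'\ra$.

Square classes in local fields are open. Hence $\phi'$ and $\phi_v$ have the same $\partial_0$, and the same $\partial^1$ at every inert polynomial not dividing $ff'$. For the same reason $\pi'$ is inert exactly when $\pi$ is, and then $\partial^1_{\pi'}\phi'$ is isomorphic to $\partial^1_\pi\phi_v$. But $\partial^1\phi_v$ vanishes away from $\Theta$. So both forms have $\partial^1=0$ at every factor of $ff'$. Lemma~\ref{lem:milnor} gives $\phi'\cong\phi_v$, and so $f'$ is a value of $\phi_v$.
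\end{proof}

\subsection{The case $N\ge3$}

Let $S$ consist of the real place and the primes with $\rho(w_p)>2$. It is finite by Lemma~\ref{lem:local}(2). Take $n$ large. By weak approximation there is $f\in\Q[u]$ lying in $\Omega_v$ for every $v\in S$. We show that all local ranks of $w'=w-\la f\ra$ are at most $N-1$. Then $\rho(w')\le N-1$ by induction, and so $\rho(w)\le N$.

For $v\in S$ we have $\rho(w'_v)\le N-1$, since $\phi_v$ represents $f$. For $v\notin S$, parity gives $\rho(w_v)\le N-2$, which suffices.

Let $P$ be inert, and let $\alpha$ be a negative root of $P$ at which $\phi_P$ is definite. We claim that $f(\alpha)$ is nonzero and has the sign of $\phi_P$. For $P\in T$ this follows from Lemma~\ref{lem:open}(2) at the real place. For $P\notin T$ the form $\phi_P$ has rank $N$, so by \eqref{eq:res} the form $\phi_\infty$ is definite of that sign on both sides of $\alpha$. Its value $f$ therefore has that sign on both sides. As $f$ is separable, the claim follows.

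If $P\nmid f$, then $\phi_P$, which has rank at least two, represents $f(P)$ by (H2). Hence $\rho_P(w')\le N-1$. If $P\mid f$, then $P\notin T$ and the claim shows that $\phi_P$ is indefinite at every negative root. By (H1) it is isotropic, so $\rho_P(w')\le(N-2)+1$. This completes the case $N\ge3$.

\subsection{The case $N=2$}

The interpolation argument here is modelled on Salberger's method for zero-cycles on conic bundles \cite{Sal}.

Take the discriminant $d$ of $w$ to be reduced. For $P\in T$ both residues have anisotropic rank one, so $d$ is a constant times $\prod_{P\in T}P$. A binary form of discriminant $d$ that represents $f$ is isometric to $\la f,-fd\ra$. By Lemma~\ref{lem:local}(1), it suffices to find a nonzero $f\in\Q[u]$ with $w_v=\la f,-fd\ra$ for every $v$.

Let $Z=T\cup\{0,\infty\}$. For $P\in T$ let $e_P$ be the class of $u$ in $k_P$. For $P\in\{0,\infty\}$ put $k_P=\Q$ and $e_P=d(P)$. In the latter case $\partial_Pw$ has a binary representative over every $\Q_v$. By Hasse-Minkowski it equals $\la c_P,-c_Pe_P\ra$ for some $c_P\in\Q^\times$. Any $f_v\in\Omega_v$ satisfies $\phi_v\cong\la f_v,-f_vd\ra$. Together with Lemma~\ref{lem:open}(2), this shows that for every $P\in Z$
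\begin{equation}\label{eq:localnorm}
f_v(P)=c_P(a_{P,v}^2-e_Pb_{P,v}^2)\qquad\text{for some }a_{P,v},b_{P,v}\in k_P\otimes\Q_v.
\end{equation}

Choose a finite set of places $S$, containing $2$ and the real place, such that $w_p=\la1,-d\ra$ for $p\notin S$. Choose it so large that, over $\Z[1/p:p\in S]$, the polynomials $P\in T$ are integral, and the leading coefficient of $d$, the discriminant of $\Theta$ and all the $c_P$ are units. Then the $e_P$ are units too.

Choose a prime $q\notin S$ that splits completely in a number field containing $\sqrt{d(\infty)}$ and the roots of $d(s^2)$. Then $d$ is a norm over $\Q_q(s)$, so $w_q=0=\la f,-fd\ra$ for every $f$. Put $\cO=\Z[1/p:p\in S\cup\{q\}]$. Let $\cO_P=\cO[u]/(P)$ for $P\in T$, and let $\cO_0=\cO_\infty=\cO$. By strong approximation, $\cO$ is dense in $\prod_{v\in S}\Q_v$.

Fix a large $n\ge\deg\Theta$, and choose $f_v\in\Omega_v$ for $v\in S$. Choose a nonzero $a_P\in\cO_P$ close to all the $a_{P,v}$ in \eqref{eq:localnorm}. Then choose $b_P\in1+a_P\cO_P$ close to all the $b_{P,v}$.

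Consider the map that sends a polynomial $f$ of degree at most $n$ over $\cO$ to $(f(P))_{P\in Z}\in\prod\cO_P$. Here $f(\infty)$ means $(-1)^n$ times the coefficient of $u^n$. This map is onto by the Chinese remainder theorem, so it splits. Applying strong approximation in its kernel, we find $f\in\cO[u]$ that lies in $\Omega_v$ for all $v\in S$ and satisfies
\begin{equation}\label{eq:interp}
f(P)=c_P(a_P^2-e_Pb_P^2)\qquad\text{for all }P\in Z.
\end{equation}
Since $a_P$ and $b_P$ generate the unit ideal, this has the following consequence.
\begin{itemize}
\item[($*$)] If a homomorphism from $\cO_P$ to a field kills $f(P)$, then it sends $e_P$ to a nonzero square.
\end{itemize}

We now have $w_v=\la f,-fd\ra$ for $v\in S\cup\{q\}$. Let $p$ be any other prime. We must show that $\la1,-f\ra\otimes\la1,-d\ra$ vanishes over $\Q_p(s)$. By Lemma~\ref{lem:milnor} it suffices to check that certain Hilbert symbols are trivial. Since $p$ is odd, the symbol of two units is trivial.

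At $0$, and at the factors of $P\in T$, the symbol is $(f(P),e_P)$. By \eqref{eq:interp} it equals $(c_P,e_P)=1$. At a root $\theta$ of $f$, the symbol is $(\theta,d(\theta))$ over $\Q_p(\theta)$. There are four cases.
\begin{enumerate}
\item If $\theta$ and $d(\theta)$ are units, the symbol is trivial.
\item Suppose that $\theta$ is integral and $P(\theta)$ is not a unit for some $P\in T$. Then $u\mapsto\theta$ defines a map from $\cO_P$ to the residue field that kills $f(P)$. By ($*$) and Hensel's lemma, $\theta$ is a square.
\item Suppose that $\theta$ is integral but not a unit. Then $p$ divides $f(0)$. By ($*$), $d(0)$ is a nonzero square modulo $p$, so $d(\theta)$ is a square.
\item Suppose that $\theta$ is not integral. Then $p$ divides $f(\infty)$, so $d(\infty)$ is a square in $\Q_p$ by ($*$). Hence $d(\theta)$ is a square times $(-\theta)^{\deg d}$, and $(\theta,-\theta)=1$.
\end{enumerate}
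The symbol is trivial in each case. This completes the proof of Theorem~\ref{thm:hasse}.\qed

\subsection{Proof of Corollary~\ref{cor:main}}

Write $w=w_L$ and $r=r(L)$. For an inert $P$, let $a$ and $b$ be the largest absolute signatures of its two residues, taken to be zero if $P$ has no negative root. By \eqref{eq:res}, $a+b\le r$. By (H1),
\[\rho_P(w)\le\max\{a,2\}+\max\{b,2\}\le\max\{r+2,4\}.\]
By Lemma~\ref{lem:local}, $\rho(w_\infty)\le r$ and $\rho(w_p)\le4$. Theorem~\ref{thm:hasse} now gives the inequality. The last sentence of the corollary follows from Theorem~\ref{thm:seifert} and parity.

For the algorithm, diagonalise $B$. Witt ranks over number fields are computable by Hasse-Minkowski, so Lemma~\ref{lem:milnor} decides whether $w=0$. If $w\neq0$, let $\epsilon\in\{1,2\}$ have the parity of the rank, so that $\rho(w)\ge\epsilon$. Let $T$ be the set of inert $P$ with $\partial^1_Pw\neq0$, and let $S$ be the finite set of primes from Lemma~\ref{lem:local}(2). For $P\notin T$ and $p\notin S$, the local ranks are at most $\max\{\epsilon,\max|\sigma_L|\}$. Therefore
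\[\rho(w)=\max\Big\{\epsilon,\ \max|\sigma_L|,\ \max_{P\in T}\rho_P(w),\ \max_{p\in S}\rho(w_p)\Big\}.\]
By Proposition~\ref{prop:amer} with $k=\Q_p$, the number $\rho(w_p)$ is determined by the dimensions of the subspaces of $\Q_p^n$ on which $V$ vanishes. These can be found, because the first order theory of $\Q_p$ is decidable \cite{Coh}. By Lemma~\ref{lem:local}(4), this last step is needed only when the other terms are all at most two.\qed

\section{Proof of the multivariable theorem}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $L$ bound disjoint surfaces $\Sigma$ of total genus $g$, and let $Y$ be their exterior in $D^4$. Then $\chi(Y)=2g-m+1$. Take homology with coefficients in $K=\Q(t_1,\dots,t_\mu)$, twisted by the colouring, and write $\beta=\beta_\mu(L)$.

We first repeat the dimension count of \cite[Section~5]{Pow}. The manifold $\partial Y$ is the union of the link exterior and $\Sigma\times S^1$. The second piece and its boundary are acyclic, so $b_1(\partial Y)=b_2(\partial Y)=\beta$. The integral homology of $(Y,\partial Y)$ vanishes in degrees $0$ and $1$, and hence so does the twisted homology \cite[Section~2.4]{CNT}. It follows that $b_1(Y)\le\beta$, and that $b_i(Y)=0$ for $i=0,3,4$. The radical of the intersection form is the image of $H_2(\partial Y)$, which has dimension $\beta-b_1(Y)$ by duality. So the nonsingular part of the form has rank
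\[N=\chi(Y)+2b_1(Y)-\beta\le2g-m+1+\beta.\]
Diagonalise it as $\la f_1,\dots,f_N\ra$, with the $f_i$ nonzero symmetric Laurent polynomials over $\Q$.

By \cite[Proposition~1.1]{CNT}, for $\omega\in(S^1\setminus\{1\})^\mu$ the signature of $Y$ twisted by $\omega$ equals $\sigma^\mu_L(\omega)$. If the coordinates of $\omega$ are algebraically independent, then evaluation at $\omega$ embeds $K$ in $\mathbb C$, and so
\begin{equation}\label{eq:signs}
\sigma_L^\mu(\omega)=\sum_{i=1}^N\sign f_i(\omega).
\end{equation}
Such points are dense, and both sides are locally constant away from the zeros of some nonzero Laurent polynomial. So \eqref{eq:signs} holds away from those zeros, and may be used to compute the iterated limits.

Expand $f_i$ about $\omega$ in powers of the $t_l-\omega_l$. Let $(a_1,\dots,a_\mu)$ be the least exponent that occurs, in the lexicographic order that compares $a_\mu$ first. This exponent depends only on which partial derivatives of $f_i$ vanish at $\omega$. It is therefore the same at all conjugates of $\omega$. Put $I_i=\{l:a_l\text{ is odd}\}$.

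Substituting $t_l=\omega_le^{i\eps_l\theta_l}$, we see that the iterated limit of $\sign f_i$ is $\pm\prod_{l\in I_i}\eps_l$, where the sign in front does not depend on $\eps$. So $f_i$ contributes $\pm1$ to $j_{I_i}(\omega)$, and nothing to the other $j_I(\omega)$. Hence $|j_I(\omega^I)|\le\#\{i:I_i=I\}$. Summing over $I$ gives $\sum_I|j_I(\omega^I)|\le N$, as required.
\end{proof}

It remains to construct the links used in the last example of Section~\ref{sec:ex}. Recall that $x_l=2-t_l-t_l^{-1}$.

\begin{lemma}\label{lem:boundary}
Let $f_1,\dots,f_N\in\Z[x_1,\dots,x_m]$ have constant terms $\pm1$ and all other coefficients even. There is an $m$-component boundary link $L$ with $\sigma^m_L=\sum_i(\sign f_i-f_i(0))$ at generic points. Its one-variable class $w_L$ is $\sum_i(\la f_i\ra-\la f_i(0)\ra)$, evaluated at $x_1=\dots=x_m=x$.
\end{lemma}

\begin{proof}
Start with $G=\diag(f_i)$. Then $G-G(0)$ is a sum of terms $ab^T+ba^T$, where $a$ and $b$ are integer monomial multiples of standard basis vectors. For a term of degree at least two, take $a$ and $b$ both of positive degree and replace $G$ by
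\[\begin{pmatrix}G-ab^T-ba^T&a&b\\a^T&0&-1\\b^T&-1&0\end{pmatrix}.\]
Up to congruence this adds a hyperbolic plane to both $G$ and $G(0)$, and it trades the term for terms of lower degree. So we may assume that $G$ is affine linear in the $x_l$, with $C=G(0)$ unimodular.

Every symmetric integer matrix is a sum of matrices $\pm yy^T$ with $y$ an integer vector. Hence $G=C+YDXY^T$, where $Y$ is integral, $D$ is diagonal with entries $\pm1$, and $X=\diag(x_{c(1)},x_{c(2)},\dots)$ for some indices $c(j)$. Put $M=-Y^TC^{-1}Y$. Realise $\left(\begin{smallmatrix}M&I\\0&D\end{smallmatrix}\right)$ as the matrix of linking numbers for $m$ disjoint discs with bands, the $j$th pair of dual bands lying on surface number $c(j)$. Let $L$ be the boundary.

These surfaces form a C-complex. Up to the norm $\prod x_l$, the hermitian matrix of \cite{CF} is $\left(\begin{smallmatrix}M&\Lambda\\\ol\Lambda&D\end{smallmatrix}\right)$, where $\Lambda$ is diagonal and $\Lambda\ol\Lambda=X^{-1}$. This is congruent to $D\oplus(M-DX^{-1})$. The two Schur complements of $\left(\begin{smallmatrix}C&Y\\Y^T&-DX^{-1}\end{smallmatrix}\right)$ show that
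\[C\oplus(M-DX^{-1})\cong-DX^{-1}\oplus G\cong-D\oplus G.\]
So the hermitian matrix has Witt class $G-C=\sum_i(\la f_i\ra-\la f_i(0)\ra)$. The same congruences hold when all the variables are set equal, which gives the last statement.
\end{proof}

\begin{thebibliography}{Leep13}

\bibitem[CL04]{CL} J.~C. Cha and C.~Livingston, \emph{Knot signature functions are independent}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2809--2816.

\bibitem[CF08]{CF} D.~Cimasoni and V.~Florens, \emph{Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1223--1264.

\bibitem[Coh69]{Coh} P.~J. Cohen, \emph{Decision procedures for real and $p$-adic fields}, Comm. Pure Appl. Math. \textbf{22} (1969), 131--151.

\bibitem[CNT20]{CNT} A.~Conway, M.~Nagel and E.~Toffoli, \emph{Multivariable signatures, genus bounds and $0.5$-solvable cobordisms}, Michigan Math. J. \textbf{69} (2020); arXiv:1703.07540.

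\bibitem[FO24]{FO} V.~Florens and S.~Yu. Orevkov, \emph{Seifert forms and slice Euler characteristic of links}, arXiv:2405.14076.

\bibitem[Leep]{LeepAB} D.~B. Leep, \emph{The Amer-Brumer theorem over arbitrary fields}, preprint.

\bibitem[Leep13]{LeepU} D.~B. Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. Reine Angew. Math. \textbf{679} (2013), 65--73.

\bibitem[LM19]{LM} L.~Lewark and D.~McCoy, \emph{On calculating the slice genera of 11- and 12-crossing knots}, Exp. Math. \textbf{28} (2019); arXiv:1508.01098.

\bibitem[Liv11]{Liv} C.~Livingston, \emph{Knot 4-genus and the rank of classes in $W(\Q(t))$}, Pacific J. Math. \textbf{252} (2011); arXiv:0912.1022.

\bibitem[Pow17]{Pow} M.~Powell, \emph{The four genus of a link, Levine-Tristram signatures and satellites}, J. Knot Theory Ramifications \textbf{26} (2017); arXiv:1605.06833.

\bibitem[Sal88]{Sal} P.~Salberger, \emph{Zero-cycles on rational surfaces over number fields}, Invent. Math. \textbf{91} (1988), 505--524.

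\bibitem[Sch85]{Sch} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem[Tay79]{Tay} L.~R. Taylor, \emph{On the genera of knots}, in: Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer, 1979, 144--154.

\end{thebibliography}
\end{document}
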